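\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nab}{{\boldsymbol\nabla}}
\begin{document}

\title{Conserved Kardar-Parisi-Zhang equation: Quenched disorder destroys weak-coupling scaling in two and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the conserved Kardar-Parisi-Zhang (CKPZ) equation in which a quenched Gaussian vector field couples to the local slope. One-loop theory predicts that short-ranged disorder of this kind is irrelevant in dimensions $d\geq2$. We prove that it is not. For every $d\geq2$, for short- or long-ranged disorder, and for arbitrarily weak nonzero couplings, the long-time mean-square slope of a system of size $L$ exceeds $(\ln L)^{1/4-\epsilon}$ with probability tending to one, for any $\epsilon>0$. This excludes every conventional scaling state with roughness exponent below one. We also find that noise and disorder together generate a static random chemical potential. We compute its variance to leading order and show that it raises the perturbative critical dimension from two to four. Finally, in one dimension without the KPZ nonlinearity, we show exactly that the dynamics is activated, so that no finite scaling exponents exist.
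\end{abstract}

\maketitle

\section{Introduction}

Fluctuating surfaces provide some of the simplest examples of universality away from equilibrium. The Kardar-Parisi-Zhang (KPZ) equation~\cite{kpz} describes generic local growth. When the volume below the surface is conserved, its place is taken by the conserved KPZ (CKPZ) equation~\cite{ckpz}, whose nonlinearity is perturbatively irrelevant above two dimensions. The pure CKPZ equation has been analysed at two loops~\cite{janssen}, and with a more general current~\cite{caballero,skultety}.

Time-independent disorder can change this picture strongly. An additive static, or columnar, force moves the critical dimension of the KPZ equation from two to four~\cite{antonov,haldar}. The Cole-Hopf transformation turns that problem into one of localisation, in which a single extreme region fixes the slope of the whole sample~\cite{natter,krug,szendro,bernard}. No such linearisation is known for the CKPZ dynamics.

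Mukherjee~\cite{mukherjee} introduced a CKPZ equation with an apparently milder disorder. It multiplies the slope, and so leaves a noiseless flat surface at rest. A one-loop renormalisation group (RG) calculation gave the following predictions for the roughness exponent $\chi$ and the dynamic exponent $z$. Short-ranged disorder is irrelevant for $d\geq2$, where $z=4$ and $\chi=1-d/2$, and it produces a new stable fixed point for $d<2$. Disorder with spectrum $k^{-\alpha}$ gives $\chi\approx-\alpha/2$ near $d=2+\alpha$. In $d=1$ with $\alpha>1/3$ the KPZ nonlinearity flows to zero, and $z=(9-\alpha)/2$, $\chi=(3-\alpha)/4$. We know of no later results for this model.

Here we treat the same equation beyond one loop, and obtain three results.
\begin{enumerate}
\item In every $d\geq2$ the mean-square slope diverges with the system size, however weak the disorder is. This is a theorem about the full nonlinear equation. It rules out all the values of $\chi$ predicted for $d\geq2$. The idea that one rare region controls the sample comes from the columnar problem. The mechanism here is different: it is a local instability fed by the annealed noise.
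\item At three loops the model generates an additive static disorder. This perturbation has RG eigenvalue close to two at the weak-coupling fixed points, so they are unstable. It takes over on lengths that are only powers of the inverse couplings.
\item In $d=1$ without the KPZ nonlinearity, the longest relaxation time obeys $\ln\tau\sim L^{(1+\alpha)/2}$. Both $z$ and $\chi$ are infinite.
\end{enumerate}

Section~\ref{model} defines the model. Section~\ref{lin} treats the equation that is linear in the height. Sections~\ref{pert} and~\ref{nonpert} contain the perturbative and the nonperturbative analysis of the full equation. Section~\ref{summ} lists what remains open. Technical steps are collected in the Appendices.

\section{Conserved KPZ equation with quenched disorder}\label{model}

The equation of Ref.~\cite{mukherjee} is
\begin{equation}
\frac{\partial h}{\partial t}=-\nabla^2\mu+\eta,\qquad
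\mu=\nu\nabla^2h+\frac{\lambda}{2}(\nab h)^2+{\bf b}\cdot\nab h .\label{eom}
\end{equation}
Here $\nu>0$, $\mu$ is the local chemical potential, and ${\bf b}=\lambda_1{\bf F}$ is the quenched field. The Gaussian noise has variance $\langle\eta({\bf r},t)\eta(0,0)\rangle=-2D_h\nabla^2\delta({\bf r})\delta(t)$. Since $h\to-h$ reverses the sign of $\lambda$, we take $\lambda\geq0$.

In a periodic box of side $L$ with ultraviolet cutoff $\Lambda$, the disorder is a centred Gaussian field with
\begin{equation}
\overline{b_i({\bf r})b_j(0)}=\frac{\delta_{ij}}{L^d}\sum_{k\leq\Lambda}\Gamma(k)e^{i{\bf k\cdot r}},\qquad
\Gamma(k)=2\lambda_1^2D_Fk^{-\alpha},\qquad 0\leq\alpha<d .\label{dis}
\end{equation}
The zero mode is assigned the value $\Gamma(2\pi/L)$. The disorder is short-ranged for $\alpha=0$ and long-ranged for $\alpha>0$. Angular brackets denote the noise average at fixed ${\bf b}$, an overline denotes the disorder average, and $[\,\cdot\,]_L$ denotes the spatial average.

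We call a function \emph{band-limited} if it contains only wavevectors with $k\leq\Lambda$. By a \emph{solution} we mean a process $h$ such that, for every band-limited $\varphi$,
\begin{equation}
d\int\varphi h=\Big(\int(-\nabla^2\varphi)\,\mu\Big)dt+dM_\varphi .\label{weak}
\end{equation}
The term $\nu\nabla^2h$ is integrated by parts. The process $M_\varphi$ is a Brownian motion of variance $2D_ht\int(\nab\varphi)^2$, whose future increments are independent of the past of $h$. Nothing is assumed about the modes above $\Lambda$. The definition therefore covers the untruncated equation as well as the sharply truncated theory used in Ref.~\cite{mukherjee}.

\section{Scaling}

Let $S(k)$ be the equal-time structure factor of $h$, averaged over noise and disorder. Conventional scaling means $S(k)\sim k^{-d-2\chi}$, with an amplitude independent of $L$, and a relaxation time $\tau\sim L^z$. We write $\int_k=\int d^dk/(2\pi)^d$, with all wavevectors restricted to lie below $\Lambda$. In the truncated theory the mean-square slope is $\int_kk^2S(k)$. It therefore stays bounded as $L\to\infty$ in any conventional scaling state with $\chi<1$. A diverging slope is the usual signature of anomalous roughening~\cite{lopez}.

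\subsection{Linear theory}\label{lin}

For $\lambda=0$ and ${\bf b}=0$ one has $S(k)=D_h/\nu k^2$, so that $z=4$ and $\chi=1-d/2$.

In $d=1$ the case $\lambda=0$, $b\neq0$ can also be treated exactly. Consider the untruncated equation on $[0,L]$ with closed ends, $h'=\mu'=0$, and with $b$ drawn from the infinite-volume form of (\ref{dis}). Define
\begin{equation}
U(x)=\frac1\nu\int_0^xb,\qquad
H=\max_x\Big\{\min\Big(\max_{[0,x]}U,\ \max_{[x,L]}U\Big)-U(x)\Big\}.
\end{equation}
Then $\mu=\nu e^{-U}(e^Uh')'$. This is the generator of Sinai diffusion~\cite{sinai} acting on $h$, and $H$ is its largest barrier.

In Appendix~\ref{app1d} we show that all relaxation times are real and positive. We also show that the longest of them, $\tau_1$, and the stationary root-mean-square width ${\cal W}$ satisfy
\begin{equation}
\ln\tau_1=H+O(\ln L),\qquad {\cal W}^2\geq\frac{\pi^2D_h\tau_1}{L^3},\label{act}
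\end{equation}
with probability tending to one.

The Gaussian process $U$ has stationary increments. Its variance is bounded by, and asymptotic to, a multiple of $x^{1+\alpha}$. After rescaling it therefore converges to a fractional Brownian motion of index $(1+\alpha)/2$. Hence $L^{-(1+\alpha)/2}\ln\tau_1$ converges in distribution to the largest barrier of that motion on $[0,1]$, which is almost surely positive. Both $\tau_1$ and ${\cal W}$ grow faster than any power of $L$. The finite exponents of the $d=1$ fixed points with $\lambda=0$ are thus an artefact of the one-loop truncation.

\subsection{Anharmonic effects}

\subsubsection{Generation of a random chemical potential}\label{pert}

We first use perturbation theory for $d\geq2$, in the dimensionless couplings $g\propto\lambda^2D_h/\nu^3$ and $\tilde g\propto\lambda_1^2D_F/\nu^2$. In a stationary state $\langle\mu\rangle$ is uniform. For $k\neq0$ this gives
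\begin{equation}
\nu k^2\langle h_{\bf k}\rangle=V_{\bf k},\qquad
V=\frac\lambda2\langle(\nab h)^2\rangle+{\bf b}\cdot\nab\langle h\rangle .\label{V}
\end{equation}
The local strength of the slope fluctuations depends on the nearby disorder. Thus $V$ is a static random field, and it acts as an additive term in the chemical potential.

The part of $V$ linear in ${\bf b}$ is proportional to $\nab\cdot{\bf b}$. The quadratic part $V^{(2)}$ is not a total derivative. In Appendix~\ref{apppert} we find
\begin{equation}
\int d^dr\,V^{(2)}=\frac{\lambda D_h}{4\nu^3}\int_p\kappa(p)\,|\hat{\bf p}\cdot{\bf b}_{\bf p}|^2,\label{V2}
\end{equation}
where, with ${\bf k}'={\bf p}-{\bf k}$,
\begin{equation}
\kappa(p)=\frac12\int_k\Big(\frac1{k^2}+\frac1{k'^2}\Big)\Theta,\qquad
\Theta=1-\frac{(k^2-k'^2)^2(k^2+k'^2)}{p^2(k^4+k'^4)} .\label{kappa}
\end{equation}
For $p\ll k$ one has $\Theta\to1-4(\hat{\bf k}\cdot\hat{\bf p})^2$. Hence $\kappa(0)=(1-4/d)\int_kk^{-2}$ for $d>2$, and $\kappa(p)\simeq-\ln(\Lambda/p)/2\pi$ for $d=2$.

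By Wick's theorem, for $\alpha<d/2$ the field $V^{(2)}$ is a white noise at long wavelengths, with variance
\begin{equation}
\Delta=\frac{\lambda^2D_h^2}{8\nu^6}\int_p\kappa(p)^2\,\Gamma(p)^2 .\label{Delta}
\end{equation}
The values of $\kappa$ just given show that $\Delta>0$ for all $d\geq2$ other than $d=4$, a case we do not need. For $\alpha\geq d/2$ the integral diverges, and the spectrum of $V^{(2)}$ is then unbounded as $k\to0$.

Wick-ordered polynomials in ${\bf b}$ of different degree are uncorrelated, so terms of other degree cannot cancel (\ref{Delta}). For short-ranged disorder the most singular static term and the thermal term together give
\begin{equation}
S(k)\simeq\frac{D_h}{\nu k^2}+\frac{\Delta}{\nu^2k^4}.\label{S}
\end{equation}
The new term contains three momentum integrals, which is why a one-loop calculation misses it.

We now rescale ${\bf r}$, $t$ and $h$ by $e^l$, $e^{zl}$ and $e^{\chi l}$. The parameters $\nu$, $D_h$ and $\Delta$ acquire the exponents $z-4$, $z-2-d-2\chi$ and $2z-4-d-2\chi$. The scaling field $\delta=\Delta/(\nu D_h\Lambda^2)$ therefore obeys
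\begin{equation}
\frac{d\delta}{dl}=\big[2+O(g,\tilde g)\big]\delta,\qquad\delta(0)\propto g\tilde g^2>0 .\label{flow}
\end{equation}
It grows at the Gaussian fixed point. It also grows at the fixed point with $g,\tilde g=O(2-d)$ found in Ref.~\cite{mukherjee} just below two dimensions. The model flows away from both. The effective nonlinear coupling becomes $\lambda^2\Delta/\nu^4$, which has dimension $4-d$. The perturbative critical dimension is thus four, as for columnar noise~\cite{antonov,haldar}.

For $d=2$ and $3$ there are two crossover lengths,
\begin{equation}
\xi_1=\Big(\frac{\nu D_h}{\Delta}\Big)^{1/2}\sim\frac{1}{\Lambda g^{1/2}\tilde g},\qquad
\xi_2=\Big(\frac{\nu^4}{\lambda^2\Delta}\Big)^{1/(4-d)}\sim\frac{(g\tilde g)^{-2/(4-d)}}{\Lambda}.
\end{equation}
The exponent $\chi=1-d/2$ holds only below $\xi_1$. Between $\xi_1$ and $\xi_2$, Eq.~(\ref{S}) gives $\chi=2-d/2$. Beyond $\xi_2$ the expansion fails.

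\subsubsection{Divergence of the slope}\label{nonpert}

The next result uses no expansion. Let ${\cal E}_T$ denote the average over the noise and over the times $0\leq t\leq T$.

\medskip
\noindent{\bf Theorem.} \emph{Let $d\geq2$ and $0\leq\alpha<d$. Let $\nu$, $\lambda$, $D_h$ and $\lambda_1^2D_F$ be positive, and let $\epsilon>0$. With probability tending to one as $L\to\infty$, the disorder is such that every solution with $\sup_t\langle[(\nab h)^2]_L\rangle<\infty$ satisfies}
\begin{equation}
\liminf_{T\to\infty}{\cal E}_T[(\nab h)^2]_L\geq(\ln L)^{1/4-\epsilon}.\label{main}
\end{equation}

The initial condition is arbitrary, and we do not assume that a stationary state exists. The only alternatives to (\ref{main}) are blow-up or a mean-square slope that is unbounded in time.

The proof bounds the mean chemical potential $\mu_0=\liminf_{T\to\infty}{\cal E}_T[\mu]_L$ from below. This is enough, because
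\begin{equation}
[\mu]_L=\frac\lambda2[(\nab h)^2]_L+[{\bf b}\cdot\nab h]_L\leq\lambda[(\nab h)^2]_L+\frac{[b^2]_L}{2\lambda}.\label{muslope}
\end{equation}
Define ${\cal L}^\dagger\psi=\nu\nabla^2\psi-\nab\cdot({\bf b}\psi)$, so that
\begin{equation}
\int\psi\mu=\int h\,{\cal L}^\dagger\psi+\frac\lambda2\int\psi(\nab h)^2 .\label{adj}
\end{equation}

The argument is as follows. If the linear part of (\ref{eom}) has a rapidly growing mode, the nonlinearity must be large there to hold that mode against the noise. Suppose the mode lies in a region carrying a weight $w$ with ${\cal L}^\dagger w\approx0$. By (\ref{adj}), the linear terms then cannot compensate the positive nonlinear term, so $\mu$ is large in that region. The conservation law imposes the same mean value of $\mu$ everywhere. The first lemma makes this quantitative.

\medskip
\noindent{\bf Lemma 1.} \emph{Let $\varphi$ and $w>0$ be band-limited, with $\int\varphi=0$ and $\int w=1$. Suppose that $\rho=-\nabla^2\varphi$ obeys $|\rho|\leq w$. Suppose also that, for some $\sigma>0$ and some vector fields ${\bf j}_1$, ${\bf j}_2$,}
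\begin{equation}
{\cal L}^\dagger w=-\nab\cdot{\bf j}_1,\qquad{\cal L}^\dagger\rho=\sigma\varphi-\nab\cdot{\bf j}_2 .\label{hyp}
\end{equation}
\emph{Set $Q=\int(\nab\varphi)^2$, $I_i=\int j_i^2/w$ and $I=I_1+I_2$. Then every solution considered in the Theorem has}
\begin{equation}
\mu_0\geq\sqrt{\frac{D_h\sigma Q}{8\pi}}-\frac I\lambda .\label{ineq}
\end{equation}

\noindent\emph{Proof.} Put $X=\int\varphi h$ and $Z=\int w(\nab h)^2$. Equations (\ref{weak}), (\ref{adj}) and (\ref{hyp}) give
\begin{equation}
dX=(\sigma X+R)\,dt+dM_\varphi,\qquad R=\frac\lambda2\int\rho(\nab h)^2+\int{\bf j}_2\cdot\nab h,\label{X}
\end{equation}
and $\int w\mu=\lambda Z/2+\int{\bf j}_1\cdot\nab h$.

For any $c>0$ we have $|\int{\bf j}_i\cdot\nab h|\leq cZ+I_i/4c$. Taking $c=\lambda/4$ gives $\int w\mu\geq\lambda Z/4-I_1/\lambda$. Taking $c=\lambda/2$ gives $|R|\leq\lambda Z+I_2/2\lambda$. Hence, for every height configuration,
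\begin{equation}
\int w\mu\geq\frac{|R|}{4}-\frac I\lambda .\label{path}
\end{equation}

The mean-square slope is bounded in time, so $\langle|X|\rangle$ and $\langle|R|\rangle$ are bounded too. We may therefore integrate (\ref{X}) backwards from $t=\infty$:
\begin{equation}
X(t)+\int_t^\infty e^{-\sigma(s-t)}dM_\varphi(s)=-\int_t^\infty e^{-\sigma(s-t)}R(s)\,ds .
\end{equation}
The stochastic integral is a centred Gaussian variable of variance $D_hQ/\sigma$, independent of $X(t)$. Adding $X(t)$ cannot reduce its mean modulus. Thus
\begin{equation}
\int_t^\infty\sigma e^{-\sigma(s-t)}\langle|R(s)|\rangle\,ds\geq\sqrt{2D_h\sigma Q/\pi}.
\end{equation}
Averaging over $0\leq t\leq T$ gives ${\cal E}_T|R|\geq\sqrt{2D_h\sigma Q/\pi}-O(1/T)$.

Finally, apply (\ref{weak}) to the zero-mean band-limited function $\varphi_w$ defined by $-\nabla^2\varphi_w=w-L^{-d}$. Since $\langle\int\varphi_wh\rangle$ is bounded in time,
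\begin{equation}
{\cal E}_T\int w\mu={\cal E}_T[\mu]_L+O(1/T).\label{sum}
\end{equation}
Averaging (\ref{path}) and using these two results proves (\ref{ineq}). \hfill$\Box$

\medskip
We next need disorder configurations for which $\sigma$ is large while $I$ stays bounded. This requires (\ref{hyp}) to hold exactly when the $\nu$ terms are dropped. Appendix~\ref{apppattern} constructs such a pattern.

\medskip
\noindent{\bf Lemma 2.} \emph{Let $d\geq2$ and $N\geq1$. There are functions $\phi_0\not\equiv0$ and $w_0\geq0$ supported in the unit ball, and a smooth vector field ${\bf e}$ supported in the ball of radius two, with the following properties. The functions $\phi_0$, $w_0$ and $\rho_0=-\nabla^2\phi_0$ are of class $C^{N+1}$. One has $\rho_0=fw_0$, with $f$ smooth on the closed unit ball. Moreover,}
\begin{equation}
\nab\cdot(w_0{\bf e})=0,\qquad\nab\cdot(\rho_0{\bf e})=-\phi_0 .\label{pattern}
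\end{equation}

\noindent\emph{Proof of the Theorem.} Set $\Lambda=1$. Below, $c$ and $C$ are positive constants independent of $L$, $\ell$ and $B$.

In Appendix~\ref{appcut} we enlarge the pattern to a size $\ell\gg1$ and remove its modes above the cutoff. For any amplitude $B>0$ and any ${\bf b}$, this produces functions that satisfy the hypotheses of Lemma~1, with
\begin{equation}
\sigma=\frac{B}{\ell^3},\qquad Q\geq c\,\ell^{2-d},\qquad
I\leq C\Big(1+B^2\ell^{-N}+\int w\,|{\bf b}-B{\bf e}({\bf r}/\ell)|^2\Big).\label{est}
\end{equation}

Choose $\ell=(\ln L)^{1/N}$. Appendix~\ref{appprob} shows that, with probability tending to one, the sample contains the pattern at a large amplitude. More precisely, one can choose the origin and the value of $B$ so that
\begin{equation}
B\geq c\,\ell^{-d/2}(\ln L)^{1/2},\qquad I+[b^2]_L\leq(\ln L)^{1/8}.\label{prob}
\end{equation}
Lemma~1 now gives
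\begin{equation}
\mu_0\geq c\,(\ln L)^{\frac14-\frac{3d+2}{4N}}-\frac{(\ln L)^{1/8}}{\lambda}.
\end{equation}
We may assume $\epsilon<1/8$. Taking $N>(3d+2)/4\epsilon$ and using (\ref{muslope}) proves (\ref{main}). \hfill$\Box$

\medskip
The large slopes are not confined to the rare region. Equation (\ref{sum}) holds for any normalised band-limited weight. Take the weight $\omega$ of Appendix~\ref{appcut} with $\ell=1$, normalise it, and centre it on a point chosen in advance. Then
\begin{equation}
\int\omega\mu\leq\lambda\int\omega(\nab h)^2+\frac1{2\lambda}\int\frac{|{\bf b}\,\omega-\nu\nab\omega|^2}{\omega}.
\end{equation}
The last term has a bounded disorder average. The bound (\ref{main}) therefore also holds for the local mean-square slope $\int\omega(\nab h)^2$ around that point.

\section{Summary and outlook}\label{summ}

We have shown that Gaussian disorder coupled to the slope of a CKPZ surface is relevant in every $d\geq2$. The mean-square slope grows at least as $(\ln L)^{1/4-\epsilon}$, so there is no conventional scaling state with $\chi<1$. In particular, the linear theory is not recovered in any dimension. For weak disorder this bound becomes effective only in very large systems. In $d=2$ and $3$ the linear theory fails much earlier, at the length $\xi_1$, because of the generated random chemical potential. The $k^{-4}$ term in (\ref{S}), with amplitude (\ref{Delta}), could be tested by measuring the time-averaged profile of individual samples.

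Three questions remain open. First, we have not found the asymptotic exponents at $\lambda\neq0$. By analogy with columnar KPZ growth~\cite{szendro,bernard} we conjecture a faceted surface, with $\chi=1$ up to logarithms.

Second, the Theorem does not cover $d=1$, where a divergence-free current cannot have compact support. There we have the exact result (\ref{act}) at $\lambda=0$. For $\lambda\neq0$ we have only the instability (\ref{flow}), which is controlled near $d=2$ and is an extrapolation at $d=1$.

Third, the divergence in (\ref{main}) uses the unbounded tails of the Gaussian distribution. For bounded disorder Lemma~1 still holds, but our construction gives only a finite bound. A smooth phase might then survive above four dimensions.

\appendix

\section{One-dimensional linear equation}\label{app1d}

Let $\Sigma(x)=\int_0^xe^U$. The Dirichlet Green function of $-\partial_xe^{-U}\partial_x$ is
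\begin{equation}
G_U(x,y)=\frac{\Sigma(x_<)\,[\Sigma(L)-\Sigma(x_>)]}{\Sigma(L)},
\end{equation}
where $x_<$ and $x_>$ are the smaller and the larger of $x$ and $y$. Let $G_0$ be the same kernel for $U=0$.

For a mode $h\propto e^{-t/\tau}$, the slope $\psi=h'$ obeys $\psi/\tau=(\mu')''$ and $\mu'=\nu(e^{-U}(e^U\psi)')'$. Both $\psi$ and $\mu'$ vanish at the ends. Hence
\begin{equation}
\tau\psi={\cal K}\psi,\qquad{\cal K}=\nu^{-1}e^{-U}G_UG_0 .
\end{equation}
Dirichlet Green functions of this type are oscillation kernels. That class is closed under composition and under multiplication by positive functions. The eigenvalues of an oscillation kernel, symmetric or not, are positive and simple~\cite{gk,pinkus}. All modes therefore decay, and $\tau_1$ is the spectral radius of the positive kernel ${\cal K}$.

For an upper bound we use $\tau_1\leq\max_x\int{\cal K}(x,y)\,dy$. We have $\int G_0\,dy\leq L^2/8$, and
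\begin{equation}
G_U(x,y)\leq\min\{\Sigma(x),\,\Sigma(L)-\Sigma(x)\}\leq Le^{H+U(x)}.
\end{equation}
This gives $\tau_1\leq L^4e^H/8\nu$.

For a lower bound, note that $G_0(x,y)\geq\vartheta(x)\vartheta(y)/L$ with $\vartheta(x)=x(L-x)/L$. The spectral radius of a positive kernel is monotone in the kernel, so
\begin{equation}
\tau_1\geq\frac1{\nu L}\iint\vartheta(x)e^{-U(x)}G_U(x,y)\vartheta(y)\,dx\,dy .
\end{equation}
Let $x_0$ be a point at which $H$ is attained, and let $a_0=1/\max|U'|$. Suppose $H\geq2$, which holds with probability tending to one. The maxima of $U$ on the two sides of $x_0$ are then at least $2a_0$ away from it.

Restrict $x$ and $y$ to lie within $a_0/2$ of $x_0$. Both $\Sigma(x_<)$ and $\Sigma(L)-\Sigma(x_>)$ are at least $a_0e^{U(x_0)+H-1}$, which in turn exceeds $\Sigma(x_>)-\Sigma(x_<)$. So $G_U\geq a_0e^{U(x_0)+H-1}/3$, while $\vartheta\geq3a_0/4$. It follows that $\tau_1\geq c\,a_0^5e^H/\nu L$. For a smooth stationary Gaussian field, $1/a_0=O(\sqrt{\ln L})$ with probability tending to one. This proves the first part of (\ref{act}).

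Now let $\varphi$ be the left eigenfunction of the height dynamics that belongs to $\tau_1$. It has zero mean, because a constant height is a zero mode. The variable $\int\varphi h$ is an Ornstein-Uhlenbeck process, with stationary variance
\begin{equation}
D_h\tau_1\int\varphi'^2\geq D_h\tau_1\frac{\pi^2}{L^2}\int\varphi^2 .
\end{equation}
By the Cauchy-Schwarz inequality this variance is at most $L{\cal W}^2\int\varphi^2$. This proves the second part of (\ref{act}).

\section{Perturbation theory}\label{apppert}

To first order in $\lambda$ we need the covariance $C({\bf k},{\bf k}')=\langle h_{\bf k}h_{{\bf k}'}\rangle$ only at $\lambda=0$. It obeys
\begin{equation}
\nu(k^4+k'^4)C({\bf k},{\bf k}')=2D_hk^2(2\pi)^d\delta({\bf k}+{\bf k}')
+\Big\{ik^2\int_p{\bf b}_{\bf p}\cdot({\bf k}-{\bf p})\,C({\bf k}-{\bf p},{\bf k}')+({\bf k}\leftrightarrow{\bf k}')\Big\}.
\end{equation}
Superscripts will denote the order in ${\bf b}$. One iteration gives
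\begin{equation}
C^{(1)}({\bf k},{\bf k}')=-\frac{iD_h}{\nu^2}\,{\bf b}_{\bf p}\cdot{\bf T},\qquad
{\bf T}=\frac{k^4\,{\bf k}'+k'^4\,{\bf k}}{k^2k'^2(k^4+k'^4)},\qquad{\bf p}={\bf k}+{\bf k}' .\label{C1}
\end{equation}
Using $2{\bf p}\cdot{\bf k}=p^2+k^2-k'^2$, one finds
\begin{equation}
{\bf p}\cdot{\bf T}=\frac{p^2\,\Theta}{2k^2k'^2},\qquad|\Theta|\leq3,\qquad
|{\bf T}|\leq\frac{2}{kk'\max(k,k')} .\label{Tb}
\end{equation}

Let $W=\langle(\nab h)^2\rangle$. Then $W^{(1)}_{\bf p}=-\int_k{\bf k}\cdot{\bf k}'\,C^{(1)}$, and $\langle h_{\bf p}\rangle^{(1)}=\lambda W^{(1)}_{\bf p}/2\nu p^2$. By isotropy, only the component of ${\bf T}$ along ${\bf p}$ contributes to integrals over ${\bf k}$ at fixed ${\bf p}$. A second iteration gives, now with ${\bf k}'={\bf q}-{\bf k}$,
\begin{equation}
W^{(2)}_{\bf q}=\frac2\nu\int_k\frac{-({\bf k}\cdot{\bf k}')\,k^2}{k^4+k'^4}\int_pi\,{\bf b}_{\bf p}\cdot({\bf k}-{\bf p})\,C^{(1)}({\bf k}-{\bf p},{\bf k}').\label{W2}
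\end{equation}
The fraction under the integral is at most one in modulus, and it tends to $1/2$ as $q\to0$.

The field $V^{(2)}=\lambda W^{(2)}/2+{\bf b}\cdot\nab\langle h\rangle^{(1)}$ at wavevector ${\bf q}$ is a quadratic form in ${\bf b}_{\bf p}$ and ${\bf b}_{{\bf q}-{\bf p}}$. For $d\geq2$, Eq.~(\ref{Tb}) bounds its kernel by a multiple of $1+\ln(\Lambda/|{\bf q}-{\bf p}|)$, and shows that the kernel is continuous at $q=0$ for each $p\neq0$. For $\alpha<d/2$ the spectrum of $V^{(2)}$ therefore tends, as $q\to0$, to the value computed from the $q=0$ kernel. For $\alpha\geq d/2$ that value is a lower bound, by Fatou's lemma.

At $q=0$, Eq.~(\ref{W2}) reads $\int W^{(2)}=\nu^{-1}\int\langle h\,{\bf b}\cdot\nab h\rangle$, with the covariance taken at first order. Integrating by parts,
\begin{align}
\int V^{(2)}&=-\int(\nab\cdot{\bf b})\Big(\frac{\lambda}{4\nu}\langle h^2\rangle^{(1)}+\langle h\rangle^{(1)}\Big)\nonumber\\
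&=\frac{\lambda}{4\nu}\int_pi\,{\bf p}\cdot{\bf b}_{-{\bf p}}\int_k\frac{k^2+k'^2}{p^2}\,C^{(1)}({\bf k},{\bf k}').
\end{align}
Here again ${\bf k}'={\bf p}-{\bf k}$, and we used $p^2-2{\bf k}\cdot{\bf k}'=k^2+k'^2$. Inserting (\ref{C1}) and (\ref{Tb}) gives (\ref{V2}) and (\ref{kappa}).

As a check, at small $p$ the first-order term is $\lambda W^{(1)}/2=-(\lambda D_h\kappa(0)/4\nu^2)\nab\cdot{\bf b}$. In the pure CKPZ equation, a slowly varying profile $h_s$ acts on the fast modes as ${\bf b}=\lambda\nab h_s$. It therefore shifts $\nu$ by $(\lambda^2D_h/\nu^2)\frac{4-d}{4d}\int_kk^{-2}$. This is the known one-loop correction~\cite{ckpz,mukherjee}.

\section{Nonperturbative calculations}

\subsection{Construction of the unstable pattern}\label{apppattern}

We prove Lemma~2. Let $r=|{\bf x}|$ and $\zeta=x_1+ix_2$. For a complex radial function $u(r)$,
\begin{equation}
-\nabla^2(u\zeta)=v\zeta,\qquad v=-r^{-d-1}(r^{d+1}u')' .\label{uv}
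\end{equation}
We shall take $\phi_0={\rm Re}(u\zeta)$ and $\rho_0={\rm Re}(v\zeta)$ for $r\leq1$. Define
\begin{equation}
{\cal A}(r)=\int_0^r\frac{{\rm Re}(uv^*)}{|v|}\,s^d\,ds .
\end{equation}

\emph{The radial profile.} We first find $u$ such that
\begin{equation}
v\neq0\ \text{ on }[0,1),\qquad{\cal A}>0\ \text{ on }(0,1),\qquad{\cal A}(1)=0 .\label{cond}
\end{equation}
Choose an integer $m$ with $dm-3\geq N+2$, and put $P=(d+1)m-1$. For $r_0>0$ and $\beta\geq0$ let
\begin{equation}
E(r)=\Big(\frac{r^2}{r^2+r_0^2}\Big)^{1+d/2}(1-r^2)^{P-1}e^{\beta r^2},\qquad
u_0(r)=\int_r^1s^{-d-1}E(s)\,ds .
\end{equation}
The function $u_0$ is smooth in $r^2$, positive and decreasing on $[0,1)$, and vanishes to order $P$ at $r=1$. Its image under (\ref{uv}) is $v_0=r^{-d-1}E'$. Since $\ln E$ is strictly concave in $r^2$, there is a single radius $r_1$ such that $v_0>0$ on $[0,r_1)$ and $v_0<0$ on $(r_1,1)$. For $u=u_0$, the function ${\cal A}$ therefore increases up to $r_1$ and then decreases, with
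\begin{equation}
{\cal A}(1)=\int_0^{r_1}u_0r^d\,dr-\int_{r_1}^1u_0r^d\,dr .
\end{equation}

Take $\beta=0$ and let $r_0\to0$. Then $r_1\to0$, while $u_0r^d\leq1/d$ tends to a positive function. So ${\cal A}(1)<0$ for a small $r_0$, which we now fix. As $\beta\to\infty$ we have $r_1\to1$. Because $u_0$ decreases, ${\cal A}(1)>0$ as soon as $r_1^{d+1}>1/2$. Fix such a value $\beta_1$.

For $0\leq\beta\leq\beta_1$ the radius $r_1$ stays in a compact subinterval of $(0,1)$. Choose a real smooth $u_1$, compactly supported in $(0,1)$, that equals $r^2$ near this subinterval. Put $u=u_0+i\varepsilon u_1$. On the subinterval ${\rm Im}\,v=-2(d+2)\varepsilon$, so for $\varepsilon>0$ the function $v$ has no zero in $[0,1)$.

By dominated convergence, ${\cal A}$ is continuous in $(\varepsilon,\beta)$, uniformly in $r$, including at $\varepsilon=0$. For each small $\varepsilon>0$ there is therefore a $\beta_\varepsilon\in(0,\beta_1)$ with ${\cal A}(1)=0$. Along a sequence $\varepsilon\to0$ the values $\beta_\varepsilon$ converge. The limiting ${\cal A}$ rises from zero and falls back to zero, so it is positive on $(0,1)$. Hence, for a small enough member of the sequence, ${\cal A}>0$ on a closed interval containing the support of $u_1$. To the left of that interval ${\cal A}$ increases from zero, and to the right it decreases to zero. This establishes (\ref{cond}).

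\emph{The vector field.} Write $v=|v|e^{i\gamma(r)}$ and $ue^{-i\gamma}=u_R+iu_I$. Near $r=0$ and $r=1$ the phase $\gamma$ is constant and $u_I=0$. Introduce twisted coordinates by $y_1+iy_2=e^{i\gamma(r)}\zeta$, and $y_j=x_j$ for $j>2$. This map is smooth, and it preserves both $r$ and volume. Divergences may therefore be computed in the coordinates ${\bf y}$, in which
\begin{equation}
\rho_0=|v|\,y_1,\qquad\phi_0=u_Ry_1-u_Iy_2 .
\end{equation}
Define
\begin{equation}
a(r)=\frac{[(d+1){\cal A}(r)]^{1/(d+1)}}{r},\qquad f=a\,y_1,\qquad w_0=\frac{|v|}{a}.
\end{equation}
Then $\rho_0=fw_0$ and $a^d(ra)'=u_R$. Consider the two vector fields
\begin{align}
{\bf K}_1&=a^{d-1}(ra)'\,(y_1,-y_2,0,\dots,0)-\frac{a^{d-1}a'}{r}\,(y_1^2-y_2^2)\,{\bf y},\\
{\bf K}_2&=\frac{u_I}{a}\,(y_2,-y_1,0,\dots,0).
\end{align}
The field ${\bf K}_2$ is a differential rotation and is divergence-free. The field ${\bf K}_1$ is a difference of two terms, each of which has divergence $(y_1^2-y_2^2)[(a^d)''+(d+1)(a^d)'/r]/d$. It is divergence-free as well.

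Using $\nab f=a\,(1,0,\dots,0)+a'y_1{\bf y}/r$, we get
\begin{equation}
{\bf K}_1\cdot\nab f=a^d(ra)'y_1=u_Ry_1,\qquad{\bf K}_2\cdot\nab f=u_Iy_2 .
\end{equation}
Set ${\bf e}=({\bf K}_2-{\bf K}_1)/w_0$. Then $\nab\cdot(w_0{\bf e})=0$, and $\nab\cdot(\rho_0{\bf e})=w_0\,{\bf e}\cdot\nab f=-\phi_0$. This is (\ref{pattern}) inside the unit ball.

\emph{Regularity.} Near the origin, $a$ and $w_0$ are positive smooth functions of $r^2$. Near $r=1$, up to positive smooth factors,
\begin{equation}
{\cal A}\sim(1-r)^{P+1},\qquad a\sim(1-r)^m,\qquad|v|\sim(1-r)^{P-2},\qquad w_0\sim(1-r)^{dm-3}.
\end{equation}
There ${\bf K}_2=0$, and ${\bf K}_1$ is $(1-r)^{dm-1}$ times a smooth field. So $f$ and ${\bf e}$ are smooth on the closed ball.

We transform ${\bf e}$ back to the coordinates ${\bf x}$ and extend it smoothly so that it vanishes for $r\geq2$. We extend $\phi_0$, $\rho_0$ and $w_0$ by zero. They are of class $C^{N+1}$ by the choice of $m$, and (\ref{pattern}) holds everywhere. \hfill$\Box$

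\subsection{Imposing the cutoff}\label{appcut}

We derive (\ref{est}), with $\Lambda=1$ and $L>4\ell$. For any function $\psi$ write $\psi_\ell({\bf r})=\psi({\bf r}/\ell)$. The symbol $\asymp$ means equality up to factors bounded above and below.

Let $\theta$ be a radial function whose Fourier transform is smooth, lies in $[0,1]$, equals one for $k\leq1/2$, and vanishes for $k\geq1$. Let $\omega$ be the convolution of $(1+r/\ell)^{-d-1}$ with a fixed nonnegative, band-limited, rapidly decaying function of unit integral. Then $\omega$ is band-limited, $\omega\asymp(1+r/\ell)^{-d-1}$, and $|\nab\omega|\leq C\omega$.

If $\psi$ is of class $C^N$ and vanishes for $r\geq2$, then
\begin{equation}
|\theta*\psi_\ell-\psi_\ell|\leq C\ell^{-N}\omega .\label{filter}
\end{equation}
For $r\leq4\ell$ this follows from Taylor's formula, since $\int\theta=1$ and all higher moments of $\theta$ vanish. For $r>4\ell$ it follows from the rapid decay of $\theta$. We transfer all functions to the box by summing over periodic images. This preserves both (\ref{filter}) and band limitation.

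Define
\begin{equation}
\varphi=c_1\ell^{2-d}\,\theta*\phi_{0\ell},\qquad
w=c_2\ell^{-d}\big(\theta*w_{0\ell}+C_1\ell^{-N}\omega\big),
\end{equation}
so that $\rho=c_1\ell^{-d}\,\theta*\rho_{0\ell}$. For a large fixed $C_1$, Eq.~(\ref{filter}) gives
\begin{equation}
w\asymp c_2\,\ell^{-d}\big(w_{0\ell}+\ell^{-N}\omega\big)>0 .\label{wb}
\end{equation}
We fix $c_2\asymp1$ by $\int w=1$. Since $|\rho_0|\leq Cw_0$, a small fixed $c_1$ ensures $|\rho|\leq w$. We have $\int\varphi=0$ by (\ref{pattern}). Applying (\ref{filter}) to $\nab\phi_0$ gives $Q\geq c\,\ell^{2-d}$ for large $\ell$.

By (\ref{pattern}), the relations (\ref{hyp}) hold with $\sigma=B/\ell^3$ and
\begin{align}
{\bf j}_1&={\bf b}\,w-\nu\nab w-c_2B\ell^{-d}\,(w_0{\bf e})_\ell,\\
{\bf j}_2&={\bf b}\,\rho-\nu\nab\rho-c_1B\ell^{-d}\,\theta*(\rho_0{\bf e})_\ell .
\end{align}
A nonnegative function with bounded second derivatives satisfies $|\nab w_0|^2\leq Cw_0$. Since $\rho_0=fw_0$, also $|\nab\rho_0|^2\leq Cw_0$. Applying (\ref{filter}) to $w_0$, $\rho_0$, their gradients, and $\rho_0{\bf e}$, we obtain
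\begin{equation}
|{\bf j}_i|\leq|{\bf b}-B{\bf e}_\ell|\,w+C\ell^{-d}\big[\sqrt{w_{0\ell}}+(1+B)\,\ell^{-N}\omega\big].
\end{equation}
We square this, divide by $w$, and integrate, using (\ref{wb}) and $\int\omega\leq C\ell^d$. The result is the bound on $I$ in (\ref{est}).

\subsection{Occurrence of the pattern}\label{appprob}

We derive (\ref{prob}). For $k\leq1$ we have $\Gamma(k)\geq\Gamma_0=2\lambda_1^2D_F$. The disorder can therefore be represented as ${\bf b}=\sqrt{\Gamma_0}\,\theta*{\boldsymbol\xi}+{\bf b}'$, where ${\boldsymbol\xi}$ is a unit white noise and ${\bf b}'$ is an independent Gaussian field.

Choose $n\asymp(L/\ell)^d$ translates ${\bf e}^{(j)}$ of ${\bf e}_\ell$ with disjoint supports. Their common $L^2$ norm is $\|{\bf e}_\ell\|\asymp\ell^{d/2}$. The variables $Y_j=\int{\boldsymbol\xi}\cdot{\bf e}^{(j)}/\|{\bf e}_\ell\|$ are independent standard Gaussians, and
\begin{equation}
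{\bf b}=\sum_jB_j\,\theta*{\bf e}^{(j)}+{\bf b}^\perp,\qquad
B_j=\frac{\sqrt{\Gamma_0}\,Y_j}{\|{\bf e}_\ell\|}.
\end{equation}
The remainder ${\bf b}^\perp$ is centred and independent of all the $Y_j$. Its variance at any point is at most $\overline{b^2}$, which is bounded uniformly in $L$ because $\alpha<d$.

With probability tending to one, the largest $Y_j$ lies between $\sqrt{\ln n}$ and $2\sqrt{\ln n}$. Place the origin at the centre of the corresponding translate, and call its amplitude $B$. Then $B\asymp\ell^{-d/2}(\ln L)^{1/2}$. For $\ell=(\ln L)^{1/N}$ this also gives $B^2\ell^{-N}\leq C$.

Now condition on the label and the value of the largest $Y_j$. Each remaining $Y_j$ is a standard Gaussian conditioned on an event of probability at least $1/2$, so its second moment is at most two. Disjointness of the supports gives $\sum_j|\theta*{\bf e}^{(j)}|\leq C$. Together with (\ref{filter}) for ${\bf e}$, these facts bound the conditional mean of $|{\bf b}-B{\bf e}_\ell|^2$ by a constant at every point. By (\ref{est}), the conditional mean of $I$ is bounded.

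The mean of $[b^2]_L$ is bounded as well. Markov's inequality then gives $I+[b^2]_L\leq(\ln L)^{1/8}$ with probability tending to one. This completes the proof of (\ref{prob}).

\end{document}
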